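\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\geq{\geqslant}
\def\leq{\leqslant}
\def\p{\mathbb{P}}
\def\e{\mathbb{E}}

\begin{document}

\title[Small values and harmonic moments for BPREs]{Small values and harmonic moments for a supercritical branching process in a random environment: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a supercritical branching process $(Z_n)$ in an i.i.d.\ environment, with no childless individuals. We give a one-page proof of the theorem of Grama, Liu and Miqueu on the asymptotics of $\p(Z_n=j\mid Z_0=k)$ and on the generating function of the limit. It rests on the law of large numbers for a single generation, and it removes the moment assumptions. By a similar argument we find a necessary and sufficient condition for the martingale limit $W$ to have a given harmonic moment. This shows that the criterion stated in 2016 needs a further hypothesis, and determines that hypothesis exactly.
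\vskip2mm
\noindent{\sc R\'esum\'e.}
Nous d\'emontrons en une page, sans ses hypoth\`eses de moments, le th\'eor\`eme de Grama, Liu et Miqueu sur les petites valeurs d'un processus de branchement surcritique en environnement al\'eatoire. Un argument voisin fournit un crit\`ere exact de finitude des moments harmoniques de $W$, qui corrige celui de 2016.
\end{abstract}

\maketitle

\section{Introduction}

In a branching process in a random environment (BPRE), each generation draws an offspring law at random, and all its members reproduce independently with that law. The model goes back to Smith and Wilkinson \cite{SW} and to Athreya and Karlin \cite{AK}. A supercritical BPRE $(Z_n)$ which survives grows exponentially, and its lower deviations depend on how likely it is to remain small; see Bansaye and Berestycki \cite{BBe} and Huang and Liu \cite{HL}.

The decay of $\p(Z_n=j\mid Z_0=k)$ is classical in a constant environment \cite{AN}. In a random one, Bansaye and B\"oinghoff \cite{BBo} described it on the logarithmic scale, and B\"oinghoff \cite{Bo} found equivalents for fractional linear laws. For general laws with $\p(Z_1=0)=0$, the answer is the main theorem of Grama, Liu and Miqueu \cite[Theorem 2.3]{GLM}. With one ancestor and $\gamma=\p(Z_1=1)$, it reads
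\[
\p(Z_n=j)\sim q_j\gamma^n ,
\]
where $\sum_j j^{-r}q_j<\infty$ for $r$ above an explicit threshold. Moreover, $Q(t)=\sum_j q_jt^j$ is the only normalized power series satisfying $\gamma Q(t)=\e Q(f_0(t))$, where $f_0$ is the random offspring generating function.

The difficult assertions are the summability and the uniqueness. In \cite{GLM} the summability is deduced, by a change of measure, from a theorem on the harmonic moments of the martingale limit $W$. That theorem is approached through estimates of Laplace transforms and a lemma of Liu \cite{Liu}. The uniqueness is obtained from Fa\`a di Bruno's formula and a passage to the limit in the iterated equation. Later work on the harmonic moments of $Z_n$ also goes through a change of measure: see \cite{GLMejp} and, with immigration, the recent paper \cite{GMPV}.

We prove the whole theorem without any of these tools, and without using $W$. The sequence $(q_j)$ is a left eigenvector, with eigenvalue $\gamma$, of the triangular transition matrix of $(Z_n)$. By the law of large numbers, this matrix multiplies the function $j^{-r}$ by approximately $\e m_0^{-r}$ at large $j$, where $m_0=f_0'(1)$. Pairing the eigenvector with this function gives the summability whenever $\e m_0^{-r}<\gamma$. The functional equation is the eigenvector equation written for power series, so uniqueness follows by comparing coefficients.

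We also settle the harmonic moments of $W$, although they are no longer needed for the main theorem. Write $p_1=f_0'(0)$. According to \cite[Theorem 2.1]{GLM}, under the $L\log L$ condition and $\e m_0^p<\infty$ for some $p>a$,
\begin{equation}\label{intro}
\e W^{-a}<\infty\quad\Longleftrightarrow\quad \e[p_1m_0^a]<1 .
\end{equation}
\emph{In this generality the statement is false}, as we show by an example. The journal version \cite{GLMjournal} acknowledges a gap in the original manuscript. We have not seen its full text; as quoted in \cite{CZ}, it obtains the critical exponent under boundedness assumptions like those of \cite{HL}. We prove that \eqref{intro} becomes true, with neither moment assumption, when the convergence of one series is added to its right-hand side. The series involves only the first generation, and it converges under a moment condition much weaker than boundedness.

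Several ingredients are borrowed. The monotonicity of $\gamma^{-n}\p(Z_n=j)$, the direct implication in \eqref{intro}, and the idea of descending from a large initial population all come from \cite{GLM}. Bounding a moment of an invariant measure by a drift inequality is the Foster--Lyapunov method \cite[Chapter 14]{MT}. A one-generation bound for $j^{-r}$, with the larger constant $\e Z_1^{-r}$ in place of $\e m_0^{-r}$, appears in \cite{GLMspa} and \cite{BD}. The truncation used for Corollary \ref{cor} is familiar from proofs of the Kesten--Stigum theorem.

Section \ref{sec-main} contains the statements. Section \ref{sec-harm} treats the harmonic moments. The main theorem is proved in Section \ref{sec-small}, which is independent of Section \ref{sec-harm}.

\section{Main results}\label{sec-main}

Let $\xi=(\xi_n)_{n\geq0}$ be an i.i.d.\ sequence. Each $\xi_n$ specifies an offspring law $(p_i(\xi_n))_{i\geq0}$, with generating function $f_n$ and mean $m_n$. Given $\xi$, let the variables $N_{n,h}$ ($n\geq0$, $h\geq1$) be independent, $N_{n,h}$ having generating function $f_n$. Set
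\[
Z_{n+1}=\sum_{h=1}^{Z_n}N_{n,h},\qquad \Pi_n=m_0\cdots m_{n-1},\qquad W_n=\frac{Z_n}{\Pi_n}.
\]
The symbols $\p_k,\e_k$ refer to the annealed law with $Z_0=k$, and the index is dropped when $k=1$. The symbols $\p_\xi,\e_\xi$ indicate conditioning on $\xi$. Our only standing assumptions, both made in \cite{GLM}, are
\begin{equation}\label{standing}
p_0(\xi_0)=0\ \text{ a.s.},\qquad 0<\e\log m_0<\infty .
\end{equation}
The sequence $(W_n)$ is a positive martingale for $\mathcal F_n=\sigma(\xi,Z_0,\dots,Z_n)$, and $W$ denotes its a.s.\ limit.

Put $S_i=N_{0,1}+\dots+N_{0,i}$. By \eqref{standing} and the law of large numbers under $\p_\xi$,
\begin{equation}\label{lln}
S_i\geq i\qquad\text{and}\qquad S_i/i\to m_0\quad\text{a.s.\ as } i\to\infty .
\end{equation}
Under the annealed law, $(Z_n)$ is a Markov chain with transition probabilities $p(i,j)=\p(S_i=j)$. They vanish for $j<i$, and
\[
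\gamma_i:=p(i,i)=\e[p_1^i(\xi_0)].
\]

We begin with the harmonic moments. For $a>0$ and $i\geq1$, let
\[
\delta_a(i)=\e\Big[\Big(\frac{im_0}{S_i}\Big)^{a}\Big]-1 ,
\]
which lies in $[0,\infty]$ by Jensen's inequality.

\begin{theorem}\label{thm-harm}
Let $k\geq1$ and $a>0$. Then $\e_kW^{-a}<\infty$ if and only if
\begin{equation}\label{criterion}
\e[p_1^k(\xi_0)m_0^a]<1\qquad\text{and}\qquad\sum_{i\geq k}\frac{\delta_a(i)}{i}<\infty .
\end{equation}
\end{theorem}

A weighted $L\log L$ condition takes care of the series.

\begin{corollary}\label{cor}
Let $k\geq1$ and $a>0$, and suppose that
\begin{equation}\label{weighted}
\e\big[m_0^a\,W_1\log(e+W_1)\big]<\infty .
\end{equation}
Then $\e_kW^{-a}<\infty$ if and only if $\e[p_1^k(\xi_0)m_0^a]<1$.
\end{corollary}

When $m_0$ is bounded, \eqref{weighted} follows from the usual condition
\begin{equation}\label{LlogL}
\e[W_1\log Z_1]<\infty ,
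\end{equation}
so the corollary contains the criterion of \cite[Theorem 1.4]{HL}. By H\"older's inequality for the measure $W_1\,d\p$, condition \eqref{weighted} also holds if, for some $p>a$,
\[
\e m_0^p<\infty\qquad\text{and}\qquad \e\big[W_1(\log^+W_1)^{p/(p-a)}\big]<\infty .
\]
In \cite[Theorem 2.1]{GLM} only $\e m_0^p<\infty$ and \eqref{LlogL} are assumed. They do not suffice.

\begin{proposition}\label{prop}
There is a BPRE satisfying \eqref{standing} and \eqref{LlogL}, with $p_1(\xi_0)=0$ a.s.\ and $\e m_0^p<\infty$ for all $p>0$, such that $\e_kW^{-a}=\infty$ for all $k\geq1$ and $a>0$.
\end{proposition}

We turn to the main theorem. Suppose that
\begin{equation}\label{nondeg}
\p\big(0<p_1(\xi_0)<1\big)>0 .
\end{equation}
Then $1>\gamma_1>\gamma_2>\dots>\p(p_1(\xi_0)=1)$. On $[0,\infty)$ the function $r\mapsto\e m_0^{-r}$ decreases strictly and continuously from $1$ towards $\p(p_1(\xi_0)=1)$. Hence there is a unique $r_k\in(0,\infty)$ with
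\[
\e m_0^{-r_k}=\gamma_k .
\]

\begin{theorem}\label{thm-small}
Assume \eqref{nondeg} and fix $k\geq1$.
\begin{enumerate}
\item[a)] For each $j\geq k$, the sequence $\gamma_k^{-n}\p_k(Z_n=j)$ increases to a finite limit $q_{k,j}$. These limits form the unique solution of
\begin{equation}\label{rec}
q_{k,k}=1,\qquad \gamma_kq_{k,j}=\sum_{i=k}^jq_{k,i}\,p(i,j)\quad(j\geq k).
\end{equation}
If $\p_k(Z_l=j)>0$ for some $l\geq0$, then $q_{k,j}>0$ and $\p_k(Z_n=j)\sim q_{k,j}\gamma_k^n$. Otherwise $q_{k,j}=0$.

\item[b)] For $r>0$, the series $\sum_{j\geq k}j^{-r}q_{k,j}$ converges if and only if $r>r_k$. Consequently $Q_k(t)=\sum_{j\geq k}q_{k,j}t^j$ has radius of convergence $1$.

\item[c)] For $0\leq t<1$, the sequence $\gamma_k^{-n}\e_kt^{Z_n}$ increases to $Q_k(t)$.

\item[d)] Among power series $F$ which converge on $[0,1)$ and in which $t^k$ has coefficient $1$, the equation
\begin{equation}\label{func}
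\gamma_kF(t)=\e F(f_0(t)),\qquad 0\leq t<1,
\end{equation}
has exactly one solution, namely $Q_k$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 2.3]{GLM}, with the assumptions \eqref{LlogL} and $\e m_0^{r_k+\varepsilon}<\infty$ removed and with a converse added in b). The normalization in d) is the one used in the proof in \cite{GLM}; in the statement there, $Q_k^{(k)}(0)=1$ should read $Q_k^{(k)}(0)=k!$.

No generality is lost by assuming \eqref{nondeg} where \cite{GLM} writes $\gamma_1>0$. Condition \eqref{nondeg} is implicit there, since it is equivalent to the existence of $r_k$. It is also necessary for a). Indeed, if $\gamma_1>0$ and \eqref{nondeg} fails, all the $\gamma_j$ are equal. Then $\gamma_k^{-n}\p_k(Z_n=j)\geq n\,p(k,j)/\gamma_k$ for $j>k$, which is unbounded whenever $p(k,j)>0$.

\section{Harmonic moments of $W$}\label{sec-harm}

Fix $a>0$, and write
\[
\delta=\delta_a,\qquad R_i=(im_0/S_i)^a,\qquad u_n(i)=\e_i\big[(W_n/i)^{-a}\big].
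\]
Thus $u_0=1$ and $u_1(i)=\e R_i=1+\delta(i)$. Conditioning on $(\xi_0,Z_1)$ gives
\begin{equation}\label{first}
u_{n+1}(i)=\e[R_i\,u_n(S_i)].
\end{equation}

We use two consequences of the convexity of $x^{-a}$. First, \emph{$u_n(i)$ increases with $n$ to $u(i):=i^a\e_iW^{-a}$} (cf.\ \cite[Lemma 2.1]{HL}). Indeed, Jensen's inequality gives $u_n\leq u_{n+1}\leq u$, since $(W_n)$ is a martingale and $\e_i[W\mid\mathcal F_n]\leq W_n$. Fatou's lemma gives $u\leq\lim u_n$.

Second, \emph{$u_n(i)$ is non-increasing in $i$}. Indeed, given $\xi$, the variable $W_n/i$ under $\p_i$ is the mean of $i$ independent copies of the martingale with one ancestor. A mean of $i+1$ numbers is the average of the $i+1$ means obtained by omitting one of them, so convexity gives $u_n(i+1)\leq u_n(i)$.

In particular $\delta$ is non-increasing. By Cauchy's condensation test, for any $\lambda>1$,
\begin{equation}\label{cond}
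\sum_{i\geq k}\frac{\delta(i)}i<\infty\quad\Longleftrightarrow\quad\sum_{s\geq0}\delta(\lceil k\lambda^s\rceil)<\infty .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-harm}]
\emph{Necessity.} Suppose that $u(k)<\infty$. Letting $n\to\infty$ in \eqref{first} yields
\[
u(k)=\e[p_1^k(\xi_0)m_0^a]\,u(k)+\e[R_k\,u(S_k);\,S_k>k].
\]
The last term is positive, so $\e[p_1^k(\xi_0)m_0^a]<1$. Next, conditioning on $(\Pi_n,Z_n)$ gives
\[
\e_kW_{n+1}^{-a}=\e_kW_n^{-a}+\e_k[W_n^{-a}\delta(Z_n)].
\]
Hence $\sum_nW_n^{-a}\delta(Z_n)$ has finite mean. Pick a sample point at which this sum is finite and the sequences $W_n$ and $n^{-1}\log\Pi_n$ are bounded. At this point $\sum_n\delta(Z_n)<\infty$, and there is $\lambda>1$ with $Z_n\leq k\lambda^n$ for all $n\geq0$. As $\delta$ is non-increasing, the series in \eqref{cond} converge.

\emph{Sufficiency.} Assume \eqref{criterion}. Then $\delta(i)$ is finite for $i\geq k$ and tends to $0$. By \eqref{first} and $S_i\geq i$, we have $1\leq u_n(i)\leq(1+\delta(i))^n$. So, for fixed $n$, $u_n(i)$ is finite for $i\geq k$ and tends to $1$ as $i\to\infty$.

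For $k\leq i<l$, put $\kappa(i,l)=\e[R_i;\,S_i\geq l]$. Splitting \eqref{first} according to whether $S_i\geq l$, and using both monotonicity properties, we obtain
\[
u_n(i)\leq u_{n+1}(i)\leq\big(1+\delta(i)-\kappa(i,l)\big)u_n(i)+\kappa(i,l)\,u_n(l).
\]
Therefore
\begin{equation}\label{key}
\big(\kappa(i,l)-\delta(i)\big)\,u_n(i)\leq\kappa(i,l)\,u_n(l).
\end{equation}

We first apply \eqref{key} along a geometric sequence. Choose $\lambda>1$ and $c>0$ with $\p(m_0>\lambda)>c$, and let $i_0=k$, $i_{s+1}=\lceil\lambda i_s\rceil$. By \eqref{cond}, $\sum_s\delta(i_s)<\infty$. By \eqref{lln} and Fatou's lemma, $\liminf_s\kappa(i_s,i_{s+1})>c$. So there is $s_0$ such that $\delta(i_s)<c\leq\kappa(i_s,i_{s+1})$ for $s\geq s_0$, and then \eqref{key} gives
\[
\big(1-\delta(i_s)/c\big)\,u_n(i_s)\leq u_n(i_{s+1}).
\]
Iterating with $n$ fixed, and recalling that $u_n(i_s)\to1$, we find
\[
u_n(i_{s_0})\leq\prod_{s\geq s_0}\big(1-\delta(i_s)/c\big)^{-1}<\infty .
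\]
The bound does not depend on $n$, so $u(i_{s_0})<\infty$.

Now take $l=i+1$ in \eqref{key}. For $i\geq k$,
\[
\kappa(i,i+1)-\delta(i)=1-\e[p_1^i(\xi_0)m_0^a]>0 ,
\]
so $u(i+1)<\infty$ implies $u(i)<\infty$. Descending from $i_{s_0}$ gives $u(k)<\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We check that the series in \eqref{criterion} converges. Below, $C$ denotes constants depending only on $a$. For $m\geq1$ and $x\geq1/m$,
\[
x^{-a}-1\leq a(1-x)+Cm^a(1-x)^2 .
\]
This follows from Taylor's formula if $x\geq1/2$, and from $x^{-a}\leq m^a$ otherwise. Apply it with $m=m_0$ to
\[
X=\frac1i\sum_{h=1}^i\min\Big(\frac{N_{0,h}}{m_0},\,i\Big),\qquad\text{for which}\quad\frac1{m_0}\leq X\leq\frac{S_i}{im_0}.
\]
Given $\xi$, the variable $1-X$ has mean $\e_\xi(W_1-i)^+\in[0,1]$ and variance at most $\e_\xi[\min(W_1,i)^2]/i$. Hence
\begin{align*}
\delta(i)\leq\e X^{-a}-1&\leq C\,\e\Big[m_0^a\Big((W_1-i)^++\frac{\min(W_1,i)^2}{i}\Big)\Big]\\
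&=C\,\e\big[m_0^a\,W_1\min(1,W_1/i)\big].
\end{align*}
Since $\sum_{i\geq1}i^{-1}\min(1,w/i)\leq C\log(e+w)$ for $w>0$, condition \eqref{weighted} implies $\sum_i\delta(i)/i<\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Let $\xi_0$ take the integer value $l\geq2$ with probability $\pi_l$ proportional to $2^{-l}/(l\log^2l)$, and put $\varepsilon_l=2^{-2^l}$. In environment $l$, an individual has $2+l/\varepsilon_l$ children with probability $\varepsilon_l$, and two children otherwise. Then $m_0=\xi_0+2$ has moments of all orders, and \eqref{standing} holds. So does \eqref{LlogL}, because
\[
\e[W_1\log Z_1]\leq\sum_l\pi_l\log(2+l/\varepsilon_l)\leq2\sum_l\pi_l2^l<\infty .
\]

Fix $a$ and $k$. If $\xi_0=l$ and $i\leq1/(2\varepsilon_l)$, then $\p_\xi(S_i=2i)\geq1/2$, so $\e_\xi R_i-1\geq\frac12(l/2)^a-1$. In all cases $\e_\xi R_i-1\geq0$, by Jensen's inequality. The sum of $1/i$ over $k\leq i\leq1/(2\varepsilon_l)$ is equivalent to $2^l\log2$ as $l\to\infty$. Thus, for some $c>0$ and $l_0$,
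\[
\sum_{i\geq k}\frac{\delta(i)}i\geq c\sum_{l\geq l_0}\frac{l^a}{l\log^2l}=\infty ,
\]
and Theorem \ref{thm-harm} gives $\e_kW^{-a}=\infty$.
\end{proof}

The step of \cite{GLM} which fails is in the proof of Lemma 3.1 there. A quenched Laplace transform, common to all $n$ factors of a product, is replaced by its mean in each factor.

\section{Small value probabilities}\label{sec-small}

\begin{proof}[Proof of Theorem \ref{thm-small}]
a) For $j>k$, equation \eqref{rec} reads
\[
(\gamma_k-\gamma_j)\,q_{k,j}=\sum_{i=k}^{j-1}q_{k,i}\,p(i,j).
\]
Since $\gamma_j<\gamma_k$, the system \eqref{rec} has a unique real solution $q=(q_j)_{j\geq k}$, and $q\geq0$.

Let $P=(p(i,j))_{i,j\geq k}$ and $v_n(j)=\gamma_k^{-n}\p_k(Z_n=j)$. The map $v\mapsto\gamma_k^{-1}vP$ preserves the coordinatewise order, fixes $q$, and sends $v_n$ to $v_{n+1}$. As $v_0=(1,0,0,\dots)$ lies below both $v_1$ and $q$, induction gives $v_n\leq v_{n+1}\leq q$. Each coordinate of $vP$ is a finite sum, so $\lim_nv_n$ solves \eqref{rec} and equals $q$. Finally, $q_j=\sup_nv_n(j)$ is positive exactly when some $\p_k(Z_n=j)$ is.

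\smallskip
b) Put $c(i)=\e[(S_i/i)^{-r}]$. By \eqref{lln} and bounded convergence, $c(i)\leq1$ and $c(i)\to\e m_0^{-r}$. Let $\Sigma_M=\sum_{j=k}^Mj^{-r}q_j$. Multiplying \eqref{rec} by $j^{-r}$ and summing over $k\leq j\leq M$, we get
\begin{equation}\label{pair}
\gamma_k\Sigma_M=\sum_{i=k}^Mq_i\,\e[S_i^{-r};\,S_i\leq M]\leq\sum_{i=k}^Mc(i)\,i^{-r}q_i ,
\end{equation}
with equality when $M=\infty$.

If $r>r_k$, then $\e m_0^{-r}<\gamma_k$. So there are $\theta\in(0,\gamma_k)$ and $J\geq k$ such that $c(i)\leq\theta$ for all $i>J$. For finite $M$, \eqref{pair} gives $\gamma_k\Sigma_M\leq\Sigma_J+\theta\Sigma_M$. Therefore
\[
\Sigma_\infty\leq\frac{\Sigma_J}{\gamma_k-\theta}<\infty .
\]

Conversely, Jensen's inequality under $\p_\xi$ gives $c(i)>\e m_0^{-r}$, the inequality being strict by \eqref{nondeg}. If $\Sigma_\infty<\infty$, the equality in \eqref{pair} then forces $\gamma_k>\e m_0^{-r}$, that is, $r>r_k$.

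Thus $(q_j)$ grows at most polynomially and is not summable, so $Q_k$ has radius of convergence $1$.

\smallskip
c) We have $\gamma_k^{-n}\e_kt^{Z_n}=\sum_jv_n(j)t^j$, and monotone convergence applies.

\smallskip
d) Let $F(t)=\sum_{j\geq0}b_jt^j$ converge on $[0,1)$. Set $\gamma_0=p(0,0)=1$ and $p(0,j)=0$ for $j\geq1$. For $0\leq t<1$ we have $\sum_jp(i,j)t^j=\e[f_0(t)^i]\leq t^i$ and $\sum_i|b_i|t^i<\infty$, so Fubini's theorem gives
\[
\e F(f_0(t))=\sum_{j\geq0}\Big(\sum_{i=0}^jb_i\,p(i,j)\Big)t^j .
\]
Hence \eqref{func} is equivalent to
\[
(\gamma_k-\gamma_j)\,b_j=\sum_{i<j}b_i\,p(i,j)\qquad\text{for all }j\geq0 .
\]
Since $\gamma_j\neq\gamma_k$ for $j\neq k$, the equations with $j<k$ say that $b_0=\dots=b_{k-1}=0$. The equation with $j=k$ then holds automatically, and by a) those with $j>k$ say that $b_j=b_kq_j$. The solutions of \eqref{func} are therefore exactly the multiples $b_kQ_k$.
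\end{proof}

\end{document}
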